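# Cell Sorting in Non-Local Adhesion Models: Steady States and Global Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixture of cells from different tissues sorts itself into concentric layers, and the final arrangement does not depend on the initial one. Steinberg's Differential Adhesion Hypothesis attributes this to inequalities between adhesion strengths. Non-local adhesion models reproduce sorting in simulations, but rigorous results on sorting have concerned energy minimizers, special steady states and singular limits.

We prove that every solution sorts. In a ball of any dimension, for any number of cell types obeying Steinberg's hierarchy, every solution converges to a single radial aggregate in which the types are ordered from the centre outwards. With volume filling and strong adhesion there is exactly one steady state. It consists of nearly pure shells and attracts all solutions exponentially. For long-range kernels and small total mass, the same round shells form in any smooth strictly convex container. For two cell types, Steinberg's inequalities are also necessary.

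## 1. Introduction

Continuum models of cell adhesion were introduced to explain cell sorting [2]. Buttenschön and Hillen [7] analyse the steady states of one population in one dimension. They leave open the long-time fate of aggregates and the structure of the attractor, as well as the extension to several populations, higher dimensions and volume filling. Here we address these questions together, on bounded domains with no-flux boundary conditions.

### 1.1. Cell Sorting in Tissues

Steinberg [22, 23] based his hypothesis on three observations. Mixed cells sort into a core and a surrounding shell. The same configuration is reached when intact fragments of the two tissues are placed side by side. Finally, the relation "is engulfed by" is transitive.

Let $a_{ij}$ be the strength of adhesion between types $i$ and $j$. Steinberg predicted that type 2 completely engulfs type 1 when

$$a_{22}\le a_{12}<\tfrac12(a_{11}+a_{22}).\tag{1.1}$$

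His argument compares the energies of different configurations. It does not show that moving cells reach the best one, since they might stop in several clusters or with the layers reversed.

### 1.2. Non-local Models of Cell Sorting

Let $u_1,\dots,u_N$ be the densities of $N$ cell types in a container $D\subset\mathbb R^d$, and let $\rho=u_1+\dots+u_N$. We consider

$$\partial_tu_i=\nabla\cdot\Big(\underbrace{q(\rho)\nabla u_i}_{\text{random motility}}+\underbrace{\kappa\,u_i\nabla\rho}_{\text{pressure}}-\underbrace{\alpha\,q(\rho)\,u_i\,\mathcal K_i[u]}_{\text{adhesion}}\Big),\qquad q(\rho)=1-\theta\rho,\tag{1.2}$$

with zero flux of each type through $\partial D$, where

$$\mathcal K_i[u](x)=\sum_{j=1}^Na_{ij}\int_Du_j(y)\,\Omega(y-x)\,dy .$$

Cells sense only the part of their neighbourhood that lies in $D$. This is the naive boundary condition of [7]. Throughout we assume:

- **(A1)** $D$ is a bounded convex domain with smooth boundary, and $d\ge1$.
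- **(A2)** $\Omega(z)=\omega(|z|)z/|z|$, where $\omega$ is bounded and measurable, positive on $(0,R)$, and zero on $[R,\infty)$.
- **(A3)** $\alpha>0$ and $a_{ij}=a_{ji}$.
- **(A4)** Either $\theta=0$ and $\kappa\ge0$, or $\theta=1$ and $\kappa>0$ (volume filling).
- **(A5)** The masses $m_i=\int_Du_i$ are fixed and positive, and $\theta\sum m_i<|D|$.

For $\theta=\kappa=0$ this is the Armstrong–Painter–Sherratt system with linear adhesion function, as stated in [7]. For $\theta=\kappa=1$ it is the size-exclusion model of [4] with equal diffusivities. The other cases contain the population pressure of [19] and the density saturation of [10]. Random motility must be present, but it may be arbitrarily weak, since its coefficient has been scaled to one.

### 1.3. Prior Analysis of Cell Sorting

The closest earlier result is that of Cicalese, De Luca, Novaga and Ponsiglione [12]. For two phases without diffusion they show, by rearrangement, that *global minimizers* of the adhesion energy in the engulfment regime consist of a ball and a surrounding shell.

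Berendsen, Burger and Pietschmann [4] add diffusion. They construct weak solutions, prove convergence of minimizers as the diffusion vanishes, and study the coarsening dynamics formally and numerically. Burger, Di Francesco, Fagioli and Stevens [6] construct segregated steady states in one dimension. Recently, Jang and Mellet [16] derived Steinberg's interfacial energy, and a multiphase Hele-Shaw problem, as a singular limit of a Keller–Segel system.

For a *single* population with degenerate diffusion on $\mathbb R^d$, Carrillo, Hittmeir, Volzone and Yao [9] proved that all steady states are radially decreasing. For several adhering populations we know of no earlier result which excludes unsorted steady states, or which proves sorting from arbitrary initial data.

### 1.4. Outline of the Main Results

We consider four questions.

1. Does every initial arrangement sort?
2. Is the final state independent of the initial one?
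3. Is the round shape produced by adhesion or by the container?
4. Are Steinberg's inequalities the exact condition?

Regard the medium as a type $N+1$ which adheres to nothing, so that $a_{i,N+1}=a_{N+1,i}=0$ for all $i$. Put

$$b_{kl}=a_{kl}-a_{k+1,l}-a_{k,l+1}+a_{k+1,l+1},\qquad 1\le k,l\le N .$$

Our hierarchy condition is

- **(H)** $b_{kl}\ge0$ and $b_{kk}>0$ for all $k,l$.

For $N=2$ this is exactly (1.1) together with $a_{22}>0$. For general $N$, suppose that type $i$ carries $n_i$ adhesion molecules, with $n_1>\dots>n_N>0$. Then (H) holds both for $a_{ij}=n_in_j$ and for $a_{ij}=\min(n_i,n_j)$. Condition (H) passes to every subfamily of the types, which corresponds to the transitivity of engulfment.

Balls are centred at the origin unless stated otherwise. Define $0=r_0<r_1<\dots<r_N$ by $|B_{r_k}|=m_1+\dots+m_k$. The *shell configuration* $\chi$ has components $\chi_k=\mathbf 1_{\{r_{k-1}<|x|<r_k\}}$. Solutions are defined in Section 2.1 and constructed in Lemma 3.3.

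**Theorem 1.1 (Every solution sorts).** *Let $D$ be a ball and assume (H). For every $\alpha>0$, every solution of (1.2) converges uniformly to a steady state as $t\to\infty$. Every steady state is radially symmetric, and its total density $\rho$ and all its ratios $u_i/u_j$ with $i<j$ are strictly decreasing in $|x|$.*

**Theorem 1.2 (The final state is unique).** *Assume in addition that $\theta=1$. There are $\alpha_0,c,C>0$ such that for $\alpha\ge\alpha_0$ there is exactly one steady state $u^\alpha$ with the given masses. Every solution converges to it exponentially fast in the uniform norm, and*

$$\big|u_1^\alpha+\dots+u_k^\alpha-\mathbf 1_{B_{r_k}}\big|(x)\le Ce^{-c\alpha||x|-r_k|},\qquad k=1,\dots,N.\tag{1.3}$$

**Theorem 1.3 (General containers).** *Let $D$ be strictly convex, and let $x_D$ be the centre of its largest inscribed ball. There is $m_*>0$, depending only on $D$, with the following property. Assume $\theta=1$, (H), $b_{kN}>0$ for all $k$, $R>\operatorname{diam}D$, and $\sum m_i<m_*$. Then*

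$$\lim_{\alpha\to\infty}\ \sup_u\ \lim_{t\to\infty}\|u(t)-\chi(\cdot-x_D)\|_{L^1}=0,\tag{1.4}$$

*where the supremum is over all solutions with the given masses.*

**Theorem 1.4 (Steinberg's inequalities are sharp).** *Let $D$ be a ball, $N=2$, $\theta=1$ and $a_{22}>0$. Suppose that the outer shell is thicker than the sensing radius, $r_2-r_1>R$. Then (1.4) holds if and only if (1.1) holds.*

The central observation is that (H) makes the steady state problem a *cooperative* system for the cumulative densities $u_1+\dots+u_k$. This allows us to use a maximum principle, which applies to all steady states and not only to minimizers.

In Section 2 we collect the linear theory that we need. In Section 3 we show that solutions exist and converge to steady states. Theorem 1.1 is proved in Section 4, and Theorems 1.2–1.4 in Section 5.

## 2. Preliminaries

### 2.1. Notation

Densities are extended by zero outside $D$, and $\mathbf n$ is the outer normal. The adhesion potential is

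$$W(x)=\int_{|x|}^\infty\omega(r)\,dr .$$

It is Lipschitz, strictly decreasing in $|x|$ on $[0,R]$, and zero beyond. For $f\in L^1$ we have $W*f\in C^1(\mathbb R^d)$ and $\|\nabla W*f\|_\infty\le\|\omega\|_\infty\|f\|_1$. Moreover $\mathcal K_i[u]=\sum_ja_{ij}\nabla W*u_j$.

A *solution* is a weak solution of (1.2) with

$$u\in C(\bar D\times[0,\infty))^N\cap L^2_{\rm loc}([0,\infty);H^1(D))^N,\qquad u_i\ge0,\quad\theta\rho<1 .$$

A *steady state* is a time-independent solution. We write $\mathcal O=\{u\in(0,\infty)^N:\theta\rho<1\}$. Inequalities between vectors are understood componentwise.

### 2.2. Linear Parabolic Equations

Consider, with zero flux on $\partial D$,

$$\partial_tf=\nabla\cdot(A\nabla f-fV)\quad\text{in }D\times(0,T),\tag{2.1}$$

where $0<A_0\le A(x,t)\le A_1$ and $V\in L^p(D\times(0,T))$ for some $p>d+2$. We use the following classical facts about weak solutions in $C([0,T];L^2)\cap L^2(0,T;H^1)$.

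- **(L1)** The initial value problem has a unique solution. Mass and non-negativity are preserved.
- **(L2)** A non-negative solution of mass $m>0$ is Hölder continuous on $\bar D\times[\tau,T]$ for each $\tau>0$, and lies between two positive constants there. The bounds depend only on $D,A_0,A_1,p,\|V\|_p,m,\tau,T$.
- **(L3)** If moreover $A$ is Hölder continuous and $V$ is bounded, then $\nabla f\in L^s(D\times(\tau,T))$ for every $s<\infty$. The bound depends in addition on $s$ and on these norms of $A$ and $V$.

For Lipschitz initial data, all bounds except the positive lower bound hold with $\tau=0$, with constants depending also on the Lipschitz norm. For (L1) and (L2) see [18, Ch. III] and [3]. Estimates at the boundary reduce to interior ones by flattening and even reflection. Statement (L3) follows from the case of the heat equation by freezing the coefficient; see also [8].

## 3. Basic Properties

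Condition (H) is not needed in this section.

### 3.1. The Non-local Operator under Reflections

For a unit vector $e$, let $H_\lambda=\{x\cdot e>\lambda\}$, and let $x^\lambda$ be the mirror image of $x$ in $\partial H_\lambda$. Set

$$\Delta_\lambda f(x)=f(x^\lambda)-f(x),\qquad\Gamma_\lambda(x,y)=W(x-y)-W(x-y^\lambda).$$

For $x,y\in H_\lambda$ we have $|x-y|<|x-y^\lambda|$. Hence on $H_\lambda\times H_\lambda$ the kernel $\Gamma_\lambda$ is bounded, symmetric and non-negative, and it is positive when $|x-y|<R$.

**Lemma 3.1.** *For $f\in L^1(\mathbb R^d)$,*

$$\Delta_\lambda(W*f)(x)=\int_{H_\lambda}\Gamma_\lambda(x,y)\,\Delta_\lambda f(y)\,dy,\qquad x\in H_\lambda,\tag{3.1}$$

$$\partial_e(W*f)(x)=-\int_{H_\lambda}e\cdot\Omega(y-x)\,\Delta_\lambda f(y)\,dy,\qquad x\in\partial H_\lambda.\tag{3.2}$$

*If $f$ is radial and non-increasing, then so is $W*f$. In that case $\partial_r(W*f)<0$ at every radius $r>0$ near which $f$ is not a.e. constant.*

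*Proof.* Both identities follow by splitting the convolution along $\partial H_\lambda$ and reflecting one half. For the last claim, use (3.2) with $x=re$ and $\lambda=r$. Then $\Delta_\lambda f\ge0$ on $H_\lambda$. If the integral vanishes, $f$ takes equal values at radii on both sides of $r$, and so it is constant between them. ∎

### 3.2. A Priori Estimates and Existence

**Lemma 3.2.** *Let $u$ be a solution and $\tau>0$. For $t\ge\tau$, the functions $u(t)$ are bounded in a Hölder norm and take values in a fixed compact subset of $\mathcal O$.*

*Proof.* Summing (1.2) gives

$$\partial_t\rho=\nabla\cdot\big(A\nabla\rho-q(\rho)\rho V\big),\qquad A=q(\rho)+\kappa\rho,\quad V=\alpha\sum_i\frac{u_i}{\rho}\mathcal K_i[u],\tag{3.3}$$

with $V=0$ where $\rho=0$. By conservation of mass, $|V|\le\Lambda:=\alpha\|\omega\|_\infty\max_i\sum_j|a_{ij}|m_j$.

If $\theta=1$, then $A$ lies between $\min(1,\kappa)$ and $\max(1,\kappa)$. The function $1-\rho$ has positive mass and solves (2.1) with drift $-\rho V$. Applying (L2) on time intervals of fixed length, we find that $q(\rho)$ is bounded below for $t\ge\tau/4$.

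If $\theta=0$, then $A\ge1$. Testing (3.3) with $\rho^{s-1}$, $s\ge2$, gives

$$\frac d{dt}\int\rho^s+\int|\nabla\rho^{s/2}|^2\le s^2\Lambda^2\int\rho^s .$$

The Moser–Alikakos iteration [1] then bounds $\rho$, and hence $A$, uniformly in time.

In both cases (L2) shows that $A$ is uniformly Hölder continuous. Then (L3) bounds $\nabla\rho$ in $L^p(D\times(t,t+1))$ for each $p<\infty$, uniformly for $t\ge\tau/2$. Finally, $u_i$ solves (2.1) with coefficient $q(\rho)$ and drift $\alpha q(\rho)\mathcal K_i[u]-\kappa\nabla\rho$. One more application of (L2) completes the proof. ∎

**Lemma 3.3.** *For every Lipschitz initial datum $u^0\ge0$ satisfying (A5) and $\theta\rho^0<1$ on $\bar D$, there is a solution.*

*Proof.* Fix $T>0$. Let $\bar u\in C(\bar D\times[0,T])^N$ have masses $m_i$ at all times and be positive for $t>0$. Form $V$ from $\bar u$ as in (3.3), so that $|V|\le\Lambda$.

With this $V$, the scalar problem (3.3) with datum $\rho^0$ has a weak solution with $\rho\ge0$ and $\theta\rho<1$, by the scalar theory [18] and the estimates above. It is unique, as one sees by testing the difference of two solutions with its inverse Neumann Laplacian. Next let $u_i$ solve (2.1) with datum $u_i^0$, coefficient $q(\rho)$ and drift $\alpha q(\rho)\mathcal K_i[\bar u]-\kappa\nabla\rho$.

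The proof of Lemma 3.2 gives a Hölder bound for $u$ on $\bar D\times[0,T]$, and a bound $u_i\ge\ell(t)>0$ for $t>0$. Here $q(\rho)$ is bounded below near $t=0$ by the Hölder estimate for $\rho$. Neither bound depends on $\bar u$. Thus $\bar u\mapsto u$ maps the closed convex set of those $\bar u$ with $\bar u_i\ge\ell(t)$ into a compact subset of itself. The map is continuous, by compactness and by uniqueness for the two problems. Schauder's theorem gives a fixed point.

At the fixed point, $\sum u_i$ and $\rho$ both solve (2.1) with coefficient $q(\rho)$ and drift $q(\rho)V-\kappa\nabla\rho$. They agree by (L1), so $u$ solves (1.2). The bounds allow us to let $T\to\infty$ along a subsequence. ∎

We do not need uniqueness for the initial value problem, since all results below apply to every solution.

### 3.3. Energy and Convergence

Define $G$ by $G''=\kappa/q$ and $G(0)=G'(0)=0$, and put

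$$F(u)=\sum_i(u_i\log u_i-u_i)+G(\rho),\qquad I(u)=\sum_{i,j}a_{ij}\int_Du_i\,W*u_j,\qquad E(u)=\int_DF(u)-\frac\alpha2I(u).$$

The function $F$ is analytic on $\mathcal O$, with positive definite Hessian. With the chemical potentials

$$\mu_i=\log u_i+G'(\rho)-\alpha\sum_ja_{ij}W*u_j,$$

equation (1.2) reads $\partial_tu_i=\nabla\cdot(q(\rho)u_i\nabla\mu_i)$. Lemma 3.2 justifies the chain rule for $t>0$, so

$$\frac d{dt}E(u)=-\sum_i\int_Dq(\rho)\,u_i\,|\nabla\mu_i|^2.\tag{3.4}$$

The steady states are therefore exactly the continuous functions $\bar D\to\mathcal O$ with constant $\mu_i$. They are $C^1$, because $F'$ is a local diffeomorphism.

Let $Y$ be the space of mean-zero functions in $L^2(D)^N$, and let $\mathcal P$ be the orthogonal projection onto $Y$. The linearization of $\mathcal P\mu$ at a steady state $u^*$ is

$$\mathcal Lv=\mathcal P\big(F''(u^*)v-\alpha\,a\,W*v\big),\qquad v\in Y.$$

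**Proposition 3.4.** *Every solution converges uniformly to a steady state $u^*$. If $\mathcal L$ has trivial kernel, then the convergence is exponential.*

*Proof.* We use the method of Simon [21], in the form given by Jendoubi [17]. By Lemma 3.2, the closure $\mathcal C$ of $\{u(t):t\ge1\}$ is compact in $C(\bar D)^N$. By (3.4), there are $t_n\to\infty$ with $\|\nabla\mu(t_n)\|_2\to0$ and $u(t_n)\to u^*$. Then $u^*$ is a steady state, and $\mathcal E(t)=E(u(t))-E(u^*)$ decreases to zero.

*A gradient inequality.* Let $X=Y\cap C(\bar D)^N$ and $\mathcal M(v)=\mathcal P\mu(u^*+v)$. The operator $\mathcal PF''(u^*)$ is an isomorphism of both $X$ and $Y$. Its inverse is $f\mapsto F''(u^*)^{-1}(f+\text{const})$, with the constant fixed by the mean. The convolution term is compact from $Y$ to $X$. So $\mathcal L$ is Fredholm of index zero on both spaces, is self-adjoint on $Y$, and has a finite-dimensional kernel $Z\subset X$.

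Let $\Pi$ be the orthogonal projection onto $Z$. Then $\mathcal L+\Pi$ is invertible on both spaces, so $\Theta=\mathcal M+\Pi$ is an analytic diffeomorphism near $0$ in $X$. By continuity of $F''$, we also have $\|v-v'\|_2\le C\|\Theta(v)-\Theta(v')\|_2$ for $v,v'$ small in $X$.

Take $v'=\Theta^{-1}(\Pi v)$. Then $\|v-v'\|_2\le C\|\mathcal M(v)\|_2$. The analytic function $\gamma(z)=E(u^*+\Theta^{-1}z)$, defined near $0$ in $Z$, therefore satisfies

$$|\nabla\gamma(\Pi v)|\le C\|\mathcal M(v')\|_2\le C\|\mathcal M(v)\|_2,\qquad|E(u^*+v)-\gamma(\Pi v)|\le C\|\mathcal M(v)\|_2^2 .$$

By Łojasiewicz's inequality, $|\gamma-\gamma(0)|^{1-\sigma}\le C|\nabla\gamma|$ near $0$ for some $\sigma\in(0,\frac12]$. Hence

$$|E(u^*+v)-E(u^*)|^{1-\sigma}\le C\|\mathcal M(v)\|_2\qquad\text{for }v\text{ small in }X.\tag{3.5}$$

If $Z=\{0\}$, we may take $\sigma=\frac12$.

*Convergence.* Let $\|\cdot\|_*$ be the norm of $(H^1)^*$. If $\mathcal E$ reaches zero, then $u$ is stationary from that time on. Otherwise (3.4), (3.5) and Poincaré's inequality give

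$$-\frac d{dt}\mathcal E^\sigma\ge c\|\nabla\mu\|_2\ge c'\|\partial_tu\|_*$$

as long as $u(t)$ is uniformly close to $u^*$. On the compact set $\mathcal C$, the norm $\|\cdot\|_*$ induces the uniform topology. Starting from $t_n$ with $n$ large, the solution therefore stays close to $u^*$ and has finite length in $\|\cdot\|_*$. Hence it converges to $u^*$, and $\|u(t)-u^*\|_*\le C\mathcal E(t)^\sigma$.

If $\sigma=\frac12$, then $\mathcal E'\le-c\mathcal E$ for large $t$. Interpolation with the Hölder bound gives exponential convergence in the uniform norm. ∎

### 3.4. Summary

Every solution comes to rest. To prove that all solutions sort, it remains to show that no unsorted steady state exists, whether stable or not.

## 4. Sorted Steady States

### 4.1. Cumulative Densities

We introduce

$$U_k=u_1+\dots+u_k,\qquad\Psi_k=\sum_lb_{kl}\,W*U_l,$$

$$\psi_k=\log\frac{u_k}{u_{k+1}}\quad(k<N),\qquad\psi_N=\log u_N+G'(\rho).$$

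**Lemma 4.1.** *We have $U=g(\psi)$ for an analytic map $g:\mathbb R^N\to(0,\infty)^N$. Its Jacobian $M=Dg$ is symmetric and positive definite, and all its entries are positive:*

$$M_{kl}=U_k\,\frac{q(\rho)+\kappa(\rho-U_l)}{q(\rho)+\kappa\rho}\qquad(k\le l).\tag{4.1}$$

*Every steady state satisfies, for some constants $\nu_k$,*

$$\psi_k=\alpha(\Psi_k-\nu_k)\quad\text{in }\bar D.\tag{4.2}$$

*Proof.* The definition of $\psi$ is equivalent to $u_i=\exp(\psi_i+\dots+\psi_N-G'(\rho))$. The map $\rho\mapsto\rho e^{G'(\rho)}$ is an increasing bijection from $\{\rho>0:\theta\rho<1\}$ onto $(0,\infty)$. So every $\psi\in\mathbb R^N$ determines a unique $u\in\mathcal O$. In the variables $U$ we have $\psi=\nabla_UF$. Hence $g$ is analytic, and $M$ is the inverse of the Hessian of $F$ in these variables.

Differentiating the formula for $u_i$ and summing over $i\le l$ gives

$$\frac{\partial U_l}{\partial\psi_k}=U_{\min(k,l)}-U_l\,G''(\rho)\frac{\partial\rho}{\partial\psi_k}.$$

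The case $l=N$ yields $\partial\rho/\partial\psi_k=qU_k/(q+\kappa\rho)$, and (4.1) follows.

Finally, $a_{kj}-a_{k+1,j}=\sum_{l\ge j}b_{kl}$. With $\mu_{N+1}=0$ we obtain

$$\mu_k-\mu_{k+1}=\psi_k-\alpha\Psi_k,\tag{4.3}$$

and the left side is constant at a steady state. ∎

The densities $u_i$ compete for space. By contrast, under (H) all couplings in the system formed by (4.2) and $U=g(\psi)$ are non-negative.

### 4.2. A Non-local Maximum Principle

We use the method of moving planes [15]. It was extended to cooperative systems in [24] and to integral equations in [11]. The argument on sets of small measure comes from [5].

Fix $e$, and let $\Sigma_\lambda=D\cap H_\lambda$ and $\lambda_1=\max_{\bar D}x\cdot e$.

**Proposition 4.2.** *Let $b$ satisfy (H). Let $g:\mathbb R^N\to(0,\infty)^N$ be any $C^1$ map whose Jacobian has non-negative entries and positive diagonal. Suppose that $\psi\in C(\bar D)^N$ and $U=g(\psi)\mathbf 1_D$ satisfy (4.2). If the mirror image of $\Sigma_{\lambda_0}$ in $\partial H_{\lambda_0}$ lies in $D$, then*

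$$\Delta_\lambda U>0\quad\text{and}\quad\Delta_\lambda\psi>0\quad\text{in }\Sigma_\lambda,\qquad\text{for all }\lambda\in(\lambda_0,\lambda_1).$$

*Proof.* Let $\lambda\in(\lambda_0,\lambda_1)$. By convexity, the mirror image of $\Sigma_\lambda$ lies in $D$. On $H_\lambda\setminus D$ we have $U=0$, and so $\Delta_\lambda U\ge0$ there. For $x\in\Sigma_\lambda$, equations (3.1) and (4.2) give

$$\Delta_\lambda U(x)=\bar M(x)\,\Delta_\lambda\psi(x),\qquad\Delta_\lambda\psi(x)=\alpha\,b\int_{H_\lambda}\Gamma_\lambda(x,y)\,\Delta_\lambda U(y)\,dy.\tag{4.4}$$

Here $\bar M(x)$ is the average of $Dg$ over the segment from $\psi(x)$ to $\psi(x^\lambda)$. Its entries are non-negative and bounded independently of $\lambda$, and its diagonal is positive.

*Step 1: sets of small measure.* Let $\mathcal N_\lambda\subset\Sigma_\lambda$ be the set where some component of $\Delta_\lambda U$ is negative, and let $n_\lambda=\sum_k\int_{H_\lambda}(\Delta_\lambda U_k)^-$. By (4.4), $(\Delta_\lambda U_k)^-\le Cn_\lambda$ pointwise. Hence $n_\lambda\le C'|\mathcal N_\lambda|\,n_\lambda$. So $\Delta_\lambda U\ge0$ on $H_\lambda$ whenever $|\mathcal N_\lambda|<1/C'$.

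*Step 2: strict positivity.* Suppose that $\Delta_\lambda U\ge0$ on $H_\lambda$, and that $\Delta_\lambda U_k(x)=0$ for some $x\in\Sigma_\lambda$. Since $\bar M_{kk}b_{kk}>0$, equation (4.4) forces $\Delta_\lambda U_k=0$ a.e. in $B_R(x)\cap H_\lambda$. The zero set of $\Delta_\lambda U_k$ is thus open and closed in the connected set $\Sigma_\lambda$. Consequently $\Delta_\lambda U_k=0$ at almost every point of $H_\lambda$ within distance $R$ of $\Sigma_\lambda$.

Now follow the ray from $x$ in direction $e$ to the point $y\in\partial D$. Then $y^\lambda$ lies strictly between $y$ and $y^{\lambda_0}\in\bar D$, so $y^\lambda\in D$. Points outside $D$ near $y$ therefore have $\Delta_\lambda U_k>0$, a contradiction. So $\Delta_\lambda U>0$ in $\Sigma_\lambda$, and (4.4) gives $\Delta_\lambda\psi>0$ there.

*Step 3: continuation.* The set of $\lambda\in(\lambda_0,\lambda_1)$ for which $\Delta_\lambda U\ge0$ on $H_\lambda$ is relatively closed. By Step 1 it contains all $\lambda$ near $\lambda_1$. If $\lambda$ belongs to it, Step 2 and continuity give $|\mathcal N_{\lambda'}|\to0$ as $\lambda'\to\lambda$. By Step 1 the set is also open, so it is the whole interval. ∎

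### 4.3. Global Sorting Result

*Proof of Theorem 1.1.* Convergence is Proposition 3.4. For a steady state in a ball, Lemma 4.1 shows that Proposition 4.2 applies with $\lambda_0=0$ in every direction.

Let $x,y\in D$ with $|y|<|x|$. Then $x\in H_\lambda$ and $y=x^\lambda$ for a suitable $e$ and some $\lambda>0$. Hence $U(y)>U(x)$ and $\psi(y)>\psi(x)$. By continuity, $U$ and $\psi$ are radial and strictly decreasing. It remains to note that $\rho=U_N$ and $\log(u_i/u_j)=\psi_i+\dots+\psi_{j-1}$. ∎

For the equations of [7], which have no crowding, the hierarchy is not needed to obtain a single aggregate.

**Corollary 4.3.** *Let $D$ be a ball, $\theta=\kappa=0$, $a_{ij}\ge0$ and $a_{ii}>0$. Then every solution converges to a steady state in which each $u_i$ is radial and strictly decreasing.*

*Proof.* Use Proposition 3.4, and apply Proposition 4.2 with $\psi_i=\log u_i$, $g_i(\psi)=e^{\psi_i}$, and $a$ in place of $b$. ∎

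### 4.4. Summary

In a ball all aggregates eventually merge. In particular, for the linear scalar model of [7] on an interval with naive boundary conditions, every profile with several peaks is transient. Without crowding, all types peak at the centre, so pure layers cannot form. We show next that they do form with volume filling.

## 5. Strong Adhesion

In this section $\theta=1$, and $u_{N+1}=1-\rho$ denotes the density of the medium. Constants do not depend on $\alpha$. For a steady state we define the *scores*

$$S_i=\sum_{k=i}^N(\Psi_k-\nu_k)\quad(i\le N),\qquad S_{N+1}=0,$$

which are functions on all of $\mathbb R^d$. Equation (4.2) becomes

$$u_i=u_{N+1}^\kappa\,e^{\alpha S_i}\quad\text{in }\bar D,\qquad i\le N.\tag{5.1}$$

### 5.1. Limits of Steady States

**Lemma 5.1.** *Let $u^n$ be steady states with $\alpha_n\to\infty$. Along a subsequence, $u^n\rightharpoonup u$ weakly-$*$ in $L^\infty$, $\Psi^n\to\Psi=b\,W*U$ uniformly, and $\nu^n\to\nu$. For almost every $x\in D$ and all $i\le N+1$,*

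$$u_i(x)>0\ \Longrightarrow\ S_i(x)=\max_{j\le N+1}S_j(x).\tag{5.2}$$

*Proof.* The densities lie in $[0,1]$, and the $\Psi^n$ are uniformly Lipschitz with a common compact support. If $\nu_k^n$ were unbounded, then by (5.1) either $u_k^n$ or $u_{k+1}^n$ would tend to zero uniformly along a subsequence, contrary to (A5). This gives the convergent subsequence. At a point where $S_j>S_i$, equation (5.1) gives $u_i^n\to0$. ∎

**Lemma 5.2.** *Assume (H). Let $u_1,\dots,u_{N+1}\ge0$ sum to one on a ball $B$. Suppose that $u_1,\dots,u_N$ have masses $m_1,\dots,m_N$, and that $u_{N+1}$ has positive mass. If all $U_k$ are radial and non-increasing, and (5.2) holds a.e. in $B$, then $u=\chi$. Moreover $\Psi_k(r_k)=\nu_k$ and $\partial_r\Psi_k(r_k)<0$.*

*Proof.* Let $s_k$ and $t_k$ be the smallest and largest radii in the essential support of $u_k$. By (5.2), we have $\Psi_k\ge\nu_k$ on the support of $u_k$, and $\Psi_k\le\nu_k$ on the support of $u_{k+1}$.

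We show by induction that $t_k\le s_{k+1}$. If this holds for all smaller indices, then $U_k$ vanishes beyond $t_k$ but not just below it. By Lemma 3.1 and (H), $\Psi_k$ is non-increasing and $\partial_r\Psi_k(t_k)<0$. Hence $\Psi_k(r)>\Psi_k(t_k)\ge\nu_k$ for $r<t_k$, and so $s_{k+1}\ge t_k$.

The supports are therefore ordered. Since the densities sum to one, they are indicator functions of consecutive shells, and the masses give $t_k=s_{k+1}=r_k$. The last assertions follow. ∎

### 5.2. Uniqueness and Stability in a Ball

Here $D=B_L$, condition (H) holds, and $r=|x|$. Given radii $0<\xi_1<\dots<\xi_N<L$, consider the property

$$\operatorname{sgn}(\xi_k-r)\,\psi_k(r)\ge c\alpha|r-\xi_k|-C\qquad\text{for all }k\text{ and }r\le L.\tag{5.3}$$

For any function $\psi$ with this property, $U=g(\psi)$ satisfies

$$|U_k-\mathbf 1_{B_{\xi_k}}|\le C'e^{-c'\alpha|r-\xi_k|}.\tag{5.4}$$

Indeed, for $r>\xi_k$ we sum the inequalities $u_j\le e^{\psi_j}$ over $j\le k$. For $r<\xi_k$ we sum $u_{j+1}\le e^{-\psi_j}$ over $k\le j<N$ and add $u_{N+1}\le e^{-\psi_N/\kappa}$.

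**Lemma 5.3.** *For large $\alpha$, every steady state satisfies (5.3) with $\xi_k=r_k$ and with uniform constants.*

*Proof.* By the proof of Theorem 1.1, the $U_k$ are radial and decreasing. So every limit in Lemma 5.1 equals $\chi$, by Lemma 5.2. Weak convergence of $[0,1]$-valued functions to an indicator function implies convergence in $L^1$. Thus, uniformly over all steady states as $\alpha\to\infty$, the functions $\Psi_k-\nu_k$ converge in $C^1$. The limit vanishes at $r_k$ and has negative derivative there.

Hence $\psi_k$ has a zero $\xi_k\to r_k$, and $\partial_r\psi_k\le-c\alpha$ in a fixed neighbourhood of $r_k$. Since $\psi_k$ is decreasing on the bounded interval $[0,L]$, property (5.3) holds for these $\xi_k$, with a smaller $c$. Integrating (5.4) and using $\int U_k=|B_{r_k}|$ gives $|\xi_k-r_k|\le C/\alpha$. Since $|\partial_r\psi_k|\le C\alpha$, we may replace $\xi_k$ by $r_k$ in (5.3) after enlarging $C$. ∎

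By (4.1), $M_{kk}\le\max(\kappa,\kappa^{-1})\,U_k(1-U_k)$. So whenever (5.3) holds with $\xi_k=r_k$, we have

$$M_{kk}(x)\le Ce^{-c\alpha|r-r_k|}.\tag{5.5}$$

The next lemma shows that the mass constraint leaves no freedom to move such thin interfaces radially.

**Lemma 5.4.** *Let $M(x)$ be a continuous field of symmetric positive definite matrices satisfying (5.5). Let $z$ be continuous and radial. Suppose that $\delta=Mz$ has mean zero and that $z-\alpha\,b\,W*\delta$ is constant. If $\alpha$ is large, then $\delta=0$.*

*Proof.* Let $\eta=\sum_k\|\delta_k\|_1$ and $\zeta_k=z_k-z_k(r_k)$. Since $|\nabla z|\le C\alpha\eta$, we have $|\zeta_k|\le C\alpha\eta|r-r_k|$. Since $\delta$ has mean zero, $\int z\cdot Mz=\int\zeta\cdot Mz$. The Cauchy–Schwarz inequality and (5.5) give

$$\int z\cdot Mz\le\int\zeta\cdot M\zeta\le N\sum_k\int M_{kk}\zeta_k^2\le\frac{C\eta^2}{\alpha}.$$

On the other hand, $\delta_k^2\le M_{kk}\,z\cdot Mz$ and $\int M_{kk}\le C/\alpha$. Hence

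$$\eta^2\le\frac C\alpha\int z\cdot Mz\le\frac{C\eta^2}{\alpha^2},$$

and $\eta=0$ for large $\alpha$. ∎

**Lemma 5.5.** *For every $\alpha$ and every steady state, the kernel of $\mathcal L$ consists of radial functions.*

*Proof.* Let $\mathcal Lv=0$. Put $\delta_k=v_1+\dots+v_k$, $M=Dg(\psi)$ and $z=M^{-1}\delta$. By (4.3), $z-\alpha\,b\,W*\delta$ is constant.

Fix $e$, and write $\mathcal Tf(x)=\alpha\,b\int_{\Sigma_0}\Gamma_0(x,y)f(y)\,dy$ on the half ball $\Sigma_0$. Let $h_k=|\Delta_0z_k|$. Since $M$ is radial with positive entries, (3.1) gives $h\le\mathcal T(Mh)$.

Next let $\phi=-\partial_e\psi$, which is positive in $\Sigma_0$ by Lemma 3.1. Differentiating (4.2) and integrating by parts gives

$$\phi=\mathcal T(M\phi)+\beta,\qquad\beta(x)=\alpha\,b\int_{\partial D\cap H_0}\Gamma_0(x,y)\,U(y)\,(\mathbf n\cdot e)\,dS_y .$$

Here $\beta\ge0$, and $\beta>0$ near the point $Le$. Since $\mathcal T$ and $M$ are symmetric,

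$$0\le\int_{\Sigma_0}M\phi\cdot\big(\mathcal T(Mh)-h\big)=-\int_{\Sigma_0}Mh\cdot\beta\le0 .$$

Hence $h=\mathcal T(Mh)$, and $h=0$ near $Le$. By the first identity, the zero set of each $h_k$ is open in $\Sigma_0$. It is also closed and non-empty, so $h=0$. Thus $z$ is invariant under all reflections which fix the origin, and $v$ is radial. ∎

*Proof of Theorem 1.2.* A steady state exists by Lemma 3.3 and Proposition 3.4. Estimate (1.3) follows from Lemma 5.3 and (5.4).

Let $\psi$ and $\tilde\psi$ belong to two steady states, and put $z=\psi-\tilde\psi$. Then

$$U-\tilde U=\bar Mz,\qquad\bar M=\int_0^1Dg(\tilde\psi+sz)\,ds .$$

Property (5.3) with $\xi_k=r_k$ is preserved under convex combinations, so $\bar M$ satisfies (5.5). The masses agree, and (4.2) holds for both states. Lemma 5.4 gives $U=\tilde U$.

Finally, let $\mathcal Lv=0$. By Lemma 5.5, $v$ is radial. The functions $z$ and $\delta$ from the proof of that lemma satisfy the hypotheses of Lemma 5.4, so $v=0$. Proposition 3.4 now gives exponential convergence. ∎

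### 5.3. General Containers

In a container without symmetry, Proposition 4.2 allows us to move the planes only a short distance from the wall. This suffices to detach the aggregate from the wall as $\alpha\to\infty$. We can then move planes a second time, in the limit problem on all of $\mathbb R^d$.

The cone argument in Step 1 is borrowed from [13], and Step 2 is modelled on the treatment of indicator functions in [14]. The centre is selected as it is for spike layers in [20].

*Proof of Theorem 1.3.* We first define $m_*$. By strict convexity, caps $\Sigma_\lambda$ of small height $\lambda_1-\lambda$ have small diameter, uniformly in $e$. Near such a cap, $D$ is the region below a graph in the direction $e$. Hence there is $h_0>0$ such that every cap of height $h_0$ is reflected into $D$.

Put $\varepsilon=h_0/(1+\operatorname{diam}D)$, and for $x\in\partial D$ let

$$C_x=\{x-se:\ 0<s<\varepsilon,\ |e|=1,\ |e-\mathbf n(x)|<\varepsilon\}.$$

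For such $e$ and all $z\in D$ we have $(z-x)\cdot e\le\varepsilon\operatorname{diam}D$. So the plane bisecting $x$ and any $y\in C_x$ cuts off a cap of height less than $h_0$. In particular $C_x\subset\bar D$. We set $m_*=|C_x|$, which does not depend on $x$.

By Proposition 3.4, it suffices to show that every limit $u$ in Lemma 5.1 equals $\chi(\cdot-x_D)$, since the convergence is then strong in $L^1$. Let $\bar x$ be the centre of mass of $\rho$. Define the continuous function

$$Q(\lambda,x)=\frac{\Delta_\lambda\Psi(x)}{x\cdot e-\lambda},$$

with value $-2\partial_e\Psi(x)$ on $\partial H_\lambda$. We shall use the following implication twice:

$$\Delta_\lambda U\ge0\text{ a.e. in }H_\lambda\ \text{ and }\ \bar x\notin\partial H_\lambda\quad\Longrightarrow\quad Q(\lambda,\cdot)>0\text{ on }\bar D\cap\bar H_\lambda.\tag{5.6}$$

To prove it, note that $\rho$ cannot be symmetric about a plane that misses $\bar x$. So $\Delta_\lambda U_N(y)>0$ on a subset of $H_\lambda$ of positive measure. For such $y$ we have $y^\lambda\in D$, and hence $|x-y|\le|x-y^\lambda|<R$ for $x\in\bar D\cap\bar H_\lambda$. Now (5.6) follows from (3.1), (3.2) and $b_{kN}>0$.

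*Step 1: the wall plays no role in the limit.* Suppose that $S_i(x)\ge0$ for some $x\in\partial D$ and some $i\le N$. For $y\in C_x$, apply Proposition 4.2 to the plane bisecting $x$ and $y$. This gives $\Delta_\lambda U^n\ge0$ in $H_\lambda$, and the inequality passes to the weak limit. For almost every $y$ the plane misses $\bar x$, and then (5.6) gives $S_i(y)>S_i(x)\ge0$. By (5.2), $\rho=1$ a.e. on $C_x$. This contradicts $\sum m_i<m_*$.

Hence $S_1,\dots,S_N<0$ on $\partial D$. The same holds outside $D$, since projecting a point onto $\bar D$ brings it closer to every point of $D$. If we set $u_{N+1}=1$ outside $D$, then (5.2) holds a.e. in $\mathbb R^d$.

*Step 2: the limit is round.* For points $x,y$ at which (5.2) holds, we claim that

$$\Psi(y)>\Psi(x)\ \Longrightarrow\ U(y)\ge U(x).\tag{5.7}$$

Let type $i$ be present at $x$ and type $j$ at $y$. If $i<j$, then $(S_i-S_j)(y)>(S_i-S_j)(x)\ge0$, contrary to (5.2). So $j\le i$. Hence $U_k(x)>0$ implies $U_k(y)=1$, which proves (5.7).

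Fix $e$, and consider the set of $\lambda>\bar x\cdot e$ for which $\Delta_\lambda U\ge0$ a.e. in $H_\lambda$. It contains all $\lambda\ge\lambda_1$, and it is relatively closed by continuity of translations in $L^1$. It is also open. Indeed, if $\lambda$ belongs to it, then (5.6) and compactness give $Q(\lambda',\cdot)>0$ on $\bar D\cap\bar H_{\lambda'}$ for $\lambda'$ near $\lambda$. Then (5.7) gives $\Delta_{\lambda'}U\ge0$ in $D\cap H_{\lambda'}$, and outside $D$ this inequality is trivial.

So the inequality holds for all $e$ and all $\lambda>\bar x\cdot e$. By the computation in (3.1), it is preserved under convolution with a radially decreasing mollifier. As in the proof of Theorem 1.1, it follows that each $U_k$ is radial and non-increasing about $\bar x$. Lemma 5.2, applied in a large ball about $\bar x$, gives $u=\chi(\cdot-\bar x)$.

*Step 3: the position of the centre.* Let $P(\rho)=\int_0^\rho(1+sG''(s))\,ds$. At a steady state, the identity $\sum_iu_i\nabla\mu_i=0$ reads

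$$\nabla P(\rho)=\alpha\sum_{i,j}a_{ij}\,u_i\,\nabla W*u_j .$$

The right side integrates to zero over $D$, because $a$ is symmetric and $\nabla W$ is odd. Therefore

$$\int_{\partial D}P(\rho^n)\,\mathbf n\,dS=0.\tag{5.8}$$

By Step 1 and (5.1), uniformly on $\partial D$,

$$\rho^n\to0\qquad\text{and}\qquad\alpha_n^{-1}\log P(\rho^n)\to\max_{i\le N}S_i .$$

By (5.6) and Step 2, the last function is strictly decreasing in $|x-\bar x|$ on $\bar D$. So a subsequence of the normalized measures $P(\rho^n)\,dS$ converges to a probability measure $\pi$ carried by the boundary points nearest to $\bar x$. By (5.8), $\int\mathbf n\,d\pi=0$. For every $y\in D$, convexity now gives

$$\operatorname{dist}(y,\partial D)\le\int(z-y)\cdot\mathbf n(z)\,d\pi(z)=\int(z-\bar x)\cdot\mathbf n(z)\,d\pi(z)=\operatorname{dist}(\bar x,\partial D).$$

So $\bar x$ is the centre of a largest inscribed ball. In a strictly convex domain this ball is unique, and hence $\bar x=x_D$. ∎

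### 5.4. Necessity of Steinberg's Inequalities

*Proof of Theorem 1.4.* Here $b_{11}=a_{11}+a_{22}-2a_{12}$, $b_{12}=a_{12}-a_{22}$ and $b_{22}=a_{22}>0$. Sufficiency follows from Theorem 1.2. If (1.1) fails, we are in one of two cases.

*Case 1: $b_{12}<0$.* We have $I(u)=\sum_{k,l}b_{kl}\int U_k\,W*U_l$. Starting from $\chi$, keep $U_2$ fixed and shift the core until it touches the outer sphere. The diagonal terms do not change. By Lemma 3.1, $W*\mathbf 1_{B_{r_2}}$ is non-increasing, and it is strictly decreasing near $r_2$. So $\int U_1\,W*U_2$ strictly decreases, and $I$ strictly increases.

By approximation in $L^1$, there is an initial datum as in Lemma 3.3 with $I(u^0)>I(\chi)$. Since $F$ is bounded for $\theta=1$, equation (3.4) gives $I(u(t))\ge I(u^0)-C/\alpha$ for all $t$. As $I$ is continuous in $L^1$, these solutions stay at a fixed positive distance from $\chi$ for all large $\alpha$. So (1.4) fails.

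*Case 2: $b_{12}\ge0$ and $b_{11}\le0$.* Suppose that (1.4) holds. By Proposition 3.4, there are steady states $u^n\to\chi$ in $L^1$ with $\alpha_n\to\infty$, and we apply Lemma 5.1 to them. Choose $\varepsilon>0$ with $r_1+\varepsilon+R<r_2$. In the limit, $W*U_2$ is constant on $B_{r_1+\varepsilon}$.

If $b_{11}<0$, then $\partial_r\Psi_1(r_1)>0$ by Lemma 3.1. This contradicts (5.2), which requires $\Psi_1\ge\nu_1$ in the core and $\Psi_1\le\nu_1$ in the shell.

If $b_{11}=0$, we use that $\Psi_2$ is non-increasing, with $\Psi_2(r_2)=\nu_2$ and $\partial_r\Psi_2(r_2)<0$. Thus $S_2>0$ in $B_{r_2}$, and (5.1) gives $1-\rho^n\le e^{-c\alpha_n}$ on $B_{r_1+\varepsilon+R}$. Therefore

$$\nabla\log(u_1^n/u_2^n)=\alpha_nb_{12}\nabla W*\rho^n\to0\quad\text{uniformly on }B_{r_1+\varepsilon}.$$

But this logarithm tends in measure to $+\infty$ in the core and to $-\infty$ in the shell, which is a contradiction. ∎

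### 5.5. Summary

With volume filling, strong adhesion turns the ordering of Theorem 1.1 into pure layers separated by interfaces of width $O(1/\alpha)$. In a ball, one steady state attracts all solutions. Under the hypotheses of Theorem 1.3, an asymmetric container determines the position of the aggregate but does not affect its limiting shape.

## 6. Discussion and Future Directions

Theorem 1.2 gives a mathematical form to each of the three observations in Section 1.1. Mixed cells sort into concentric shells. A random mixture, two adjacent fragments and an inside-out aggregate all reach the same final state. Since (H) passes to subfamilies, the outcomes of all pairwise experiments follow a single order. Local motion down the energy gradient is enough to achieve this, because the energy has no other critical point at which it could stop.

The boundary conditions matter. On a periodic domain the constant state, and the multi-peaked states of [7], are steady, so a result for *all* initial data is impossible there. In a container the density drops to zero across the wall, and this starts the moving planes.

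Several questions remain open. We do not estimate the time needed for sorting, which may be very long when distant aggregates must merge. For short-range kernels in a container without symmetry, we have not excluded steady states with several aggregates. For $N\ge3$ we do not claim that (H) is necessary. Theorem 1.4 shows that convergence to the concentric shells fails outside (1.1), but it does not describe the dynamics of mixing or of partial engulfment, where the cooperative structure is lost. Finally, the saturating adhesion functions used in [2] are not covered by the energy identity (3.4), and they will require a different argument.
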